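\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sK}{\mathscr{K}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

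\title{A Short Proof of the Well-posedness of Quasi-linear Reflected Backward Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Qiu and Wei on the existence and uniqueness of the solution to quasi-linear reflected backward stochastic partial differential equations (RBSPDEs), on an arbitrary domain and with a quasi-continuous obstacle. A function is measured by the parabolic Sobolev norms of its majorants. For Laplacian leading coefficients, the penalized solutions form a Cauchy sequence in this sense, which yields both the quasi-continuity of the limit and the Skorohod condition. Uniqueness follows by testing the equation with a resolvent, and the quasi-linear case by one contraction. No It\^o formula for equations with measures and no earlier result on obstacle problems is used, and the required potential theory is proved in full.
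\end{abstract}

{\bf AMS Subject Classification:} 60H15; 31B15; 35K86

{\bf Keywords:} reflected backward stochastic partial differential equation, obstacle problem, penalization, parabolic capacity, quasi-continuity.

\section{Introduction}

Fix $T\in(0,\infty)$ and a domain $\cO\subset\bR^d$, which may be unbounded and irregular, and put $Q=[0,T]\times\cO$. Let $W$ be an $m$-dimensional Brownian motion on a complete probability space $(\Omega,\sF,\bP)$, with augmented natural filtration $\{\sF_t\}$ and predictable $\sigma$-algebra $\sP$. Summing over repeated indices, we study the RBSPDE
\begin{equation}\label{RBSPDE}
\left\{\begin{aligned}
&-du=\big[\partial_{x_j}(a^{ij}\partial_{x_i}u+\sigma^{jr}v^r)+f(t,x,u,\nabla u,v)+\nabla\cdot g(t,x,u,\nabla u,v)\big]\,dt\\
&\qquad\qquad+\mu(dt,x)-v^r\,dW^r_t\quad\text{in }Q;\\
&u(T)=G;\qquad u\ge\xi,\ \ d\bP\otimes dt\otimes dx\text{-a.e.};\\
&\int_Q(u-\xi)\,d\mu=0,\ \text{ a.s.}\qquad\text{(Skorohod condition)}
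\end{aligned}\right.
\end{equation}
with zero Dirichlet condition. The unknowns are the random fields $u,v$ and the nonnegative random measure $\mu$; see Definition \ref{def-sol}.

Reflected backward stochastic differential equations were introduced by El Karoui et al \cite{EKPPQ}. Their counterparts for partial differential equations appear in optimal stopping with random coefficients \cite{CPY}, in Dynkin games \cite{YT} and in singular control \cite{OSZ}. Qiu and Wei \cite[Theorem 4.12]{QW} proved that \eqref{RBSPDE} is well posed for measurable super-parabolic coefficients and any quasi-continuous obstacle lying below the solution of some backward stochastic partial differential equation (BSPDE). Fu, Horst and Qiu \cite{FHQ} built a maximum principle on this theorem.

The proof in \cite{QW} is the only one known to us. It starts from Pierre's parabolic potential theory \cite{P79,P80,P83} and from the work of Denis, Matoussi and Zhang \cite{DMZ} on the \emph{forward} stochastic obstacle problem, and derives It\^o formulas for BSPDEs with random measures. For the Laplacian, the weak limit of the penalized solutions is identified with the minimal element of a variational problem. The equation is then solved for four successively larger classes of obstacles, by approximation and passage to convex combinations. The method of continuity gives the general case.

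In this paper, we prove the same theorem by a shorter route. Let $N(h)$ be the infimum of the parabolic Sobolev norms of the majorants of $|h|$, and let $\NN(h)^2=E[N(h)^2]$. For Laplacian leading coefficients and zero data, we show that the penalized solutions satisfy
\begin{equation}\label{key}
\NN(u_n-u_k)\le C(\delta_n+\delta_k),\qquad \delta_n=\NN(\xi^+-\hat R_n\xi^+)\longrightarrow0,
\end{equation}
where $\hat R_n$ is the resolvent of the backward heat operator, applied path by path. This estimate holds for the general obstacle. Convergence for $N$ preserves quasi-continuity and controls integrals against the reflecting measures, so one passage to the limit produces the solution. Uniqueness is proved with test functions that have no martingale part. Finally, we use a large multiple of the Laplacian as the reference operator, so that freezing all the remaining terms of \eqref{RBSPDE} gives a contraction. Beyond textbook analysis, we use only the facts (F1)--(F4) of Section 2 about linear equations without reflection.

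Several ingredients come from earlier work. Norms defined by majorants are classical in potential theory (see \cite{AP,FP}). The deterministic statements of Section 3 are essentially due to Pierre, and the majorant in Lemma \ref{lem-pot} is that of \cite[Proposition 3]{P83}. Lemma \ref{lem-dom} and its use for quasi-continuity adapt \cite[Lemma 3 and Theorem 3]{DMZ}, which rely on the penalization of Mignot and Puel \cite{MP}. Bounding a penalized solution from below by a linear equation is the device of \cite[Section 6]{EKPPQ}. The duality between forward and backward equations goes back to \cite{B}, and the decomposition in Lemma \ref{lem-dec} appears in \cite{QW}. Regularization by resolvents is a classical route to uniqueness for parabolic inequalities \cite{L}, and the contraction follows the idea of Zarantonello \cite{Z} and of Lions and Stampacchia \cite{LS}. Our contribution is estimate \eqref{key} and the proof built around it.

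Section 2 contains the notation and assumptions. Section 3 treats the norm $N$, quasi-continuous functions and resolvents. In Section 4 we define solutions, solve the equation with Laplacian leading coefficients, and prove the main result, Theorem \ref{thm-main}.

\section{Preliminaries}

We write $L^2$, $H^1_0$ and $H^{-1}$ for the usual spaces on $\cO$. The norm of $(L^2)^k$ is $\|\cdot\|$, that of $H^1_0$ is given by $\|\psi\|_1^2=\|\psi\|^2+\|\nabla\psi\|^2$, and $\|\cdot\|_{-1}$ is the dual norm. Scalar products and dualities are denoted by $\langle\cdot,\cdot\rangle$. Integrals over $Q$ with no measure displayed are Lebesgue integrals. The set $Q$ has its relative topology, so functions in $C_c^\infty(Q)$ need not vanish at $t=0$ or $t=T$. Set
\[
\sK=L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),\qquad
\sW=\{w\in L^2(0,T;H^1_0):\partial_tw\in L^2(0,T;H^{-1})\},
\]
with $\|w\|_{\sW}^2=\int_0^T(\|w\|_1^2+\|\partial_tw\|_{-1}^2)\,dt$, and $\sW^+=\{w\in\sW:w\ge0\}$.

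For a Hilbert space $X$, let $\cL^2(X)$ be the space of predictable processes in $L^2(\Omega\times[0,T];X)$. When $X=(L^2)^k$, we shorten its norm to $\|\cdot\|_{\cL^2}$. Let $\cH$ consist of the $L^2$-continuous processes in $\cL^2(H^1_0)$ for which
\[
\|u\|_{\cH}^2=E\sup_{t\le T}\|u(t)\|^2+\|\nabla u\|_{\cL^2}^2<\infty .
\]
Let $\sU$ be the space of all $\phi\in\cH$ such that $d\phi=\alpha\,dt+\zeta\,dW_t$ for some $\alpha\in\cL^2(H^{-1})$ and $\zeta\in\cL^2((L^2)^m)$, with
\[
\|\phi\|_{\sU}^2=E\|\phi(T)\|^2+\|\alpha+\Delta\phi\|^2_{\cL^2(H^{-1})}.
\]
This is the Hilbert space of solutions of linear BSPDEs used in \cite{QW}.

The assumptions on the coefficients are those of \cite{QW}.

\medskip\noindent
$(\cA1)$ {\it The functions $f$ and $g$, with values in $\bR$ and $\bR^d$, are $\sP\otimes\cB(\cO)$-measurable for each $(\vartheta,y,z)\in\bR\times\bR^d\times\bR^m$. For some positive constants $L,\kappa,\beta$ and all $(\omega,t,x)$,}
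\begin{align*}
|f(\vartheta_1,y_1,z_1)-f(\vartheta_2,y_2,z_2)|&\le L(|\vartheta_1-\vartheta_2|+|y_1-y_2|+|z_1-z_2|),\\
|g(\vartheta_1,y_1,z_1)-g(\vartheta_2,y_2,z_2)|&\le L|\vartheta_1-\vartheta_2|+\tfrac{\kappa}{2}|y_1-y_2|+\beta^{1/2}|z_1-z_2|.
\end{align*}
$(\cA2)$ {\it The functions $a$ and $\sigma$ are $\sP\otimes\cB(\cO)$-measurable. For some constants $\varrho>1$ and $\lambda,\Lambda>0$,
\[
\lambda|y|^2\le(2a^{ij}-\varrho\sigma^{ir}\sigma^{jr})y^iy^j\le\Lambda|y|^2\quad(y\in\bR^d),\qquad |a|+|\sigma|\le\Lambda,
\]
and $\lambda-\kappa-\varrho'\beta>0$, where $\varrho'=\varrho/(\varrho-1)$.}

\medskip\noindent
$(\cA3)$ {\it $G\in L^2(\Omega,\sF_T;L^2)$, $f_0:=f(\cdot,0,0,0)\in\cL^2(L^2)$ and $g_0:=g(\cdot,0,0,0)\in\cL^2((L^2)^d)$.}

\medskip
We shall use the following standard facts, valid for every constant $M\ge1$. Until Section 4.3, $C$ denotes constants that depend only on $T$ and $M$.

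\begin{itemize}
\item[(F1)] (See \cite{L,LM}.) The space $\sW$ embeds continuously into $C([0,T];L^2)$, contains $C_c^\infty(Q)$ densely, and allows integration by parts in time. For $0\le c\in L^\infty(Q)$, $F\in L^2(0,T;H^{-1})$ and $\varphi_0\in L^2$, the problem
\[
\partial_t\varphi-M\Delta\varphi+c\varphi=F,\qquad\varphi(0)=\varphi_0,
\]
has a unique solution in $\sW$, which is nonnegative if $F$ and $\varphi_0$ are. If $c=0$, then $\|\varphi\|_{\sW}\le C(\|\varphi_0\|+\|F\|_{L^2(0,T;H^{-1})})$. The same holds with time reversed.

\item[(F2)] The Dirichlet heat semigroup $P_s=e^{s\Delta}$ is a strongly continuous contraction semigroup on $H^{-1}$, $L^2$ and $H^1_0$. For $s>0$, interior regularity shows that $P_s$ maps $L^2$ continuously into $C(\cO)$ with the topology of locally uniform convergence.

\item[(F3)] (See \cite{KR}.) Let $\phi\in\cL^2(H^1_0)$ satisfy $\phi(t)=\phi_0+\int_0^t\alpha\,ds+\int_0^t\zeta\,dW_s$ for almost every $(\omega,t)$, with $\phi_0\in L^2$ and $\alpha,\zeta$ as above. Then $\phi$ has a version in $\sU$, and $\|\phi(t)\|^2-\int_0^t(2\langle\alpha,\phi\rangle+\|\zeta\|^2)\,ds$ is a martingale (It\^o formula). The resulting forward and backward energy estimates give
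\begin{equation}\label{equiv}
\|\phi\|_{\cH}\le C\|\phi\|_{\sU},\qquad
C^{-1}\|\phi\|_{\sU}\le\|\phi_0\|+\|\alpha-\Delta\phi\|_{\cL^2(H^{-1})}+\|\zeta\|_{\cL^2}\le C\|\phi\|_{\sU}.
\end{equation}

\item[(F4)] (See \cite{B,Peng}.) For $F\in\cL^2(H^{-1})$ and $G\in L^2(\Omega,\sF_T;L^2)$, the BSPDE
\[
-d\varphi=(M\Delta\varphi+F)\,dt-\zeta\,dW_t,\qquad\varphi(T)=G,
\]
has a unique solution in $\sU\times\cL^2((L^2)^m)$, and $\|\varphi\|_{\sU}\le C(\|G\|_{L^2(\Omega;L^2)}+\|F\|_{\cL^2(H^{-1})})$.
\end{itemize}

If the data of the forward problem in (F1) are predictable and square integrable, with $c$ bounded, then its pathwise solution belongs to $\sU$ and has no martingale part. By Picard iteration, this problem and that of (F4) remain uniquely solvable when a term $n(\eta-\varphi)^+$ is added to $F$, where $\eta$ is predictable and $\eta^+\in\cL^2(L^2)$.

\section{Auxiliary results}

\subsection{Parabolic potentials and the majorant norm}

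For a measurable function $h$ on $Q$, define
\[
N(h)=\inf\{\|w\|_{\sW}:\ w\in\sW,\ |h|\le w\text{ a.e.}\}\in[0,\infty].
\]
Then $N$ is homogeneous, monotone in $|h|$, and bounded below by $\|h\|_{L^2(Q)}$. It is finite on bounded functions with compact support. It is countably subadditive, because $\sW$ is complete. It is lower semicontinuous on $L^2(Q)$, because closed balls of $\sW$ are weakly compact. Thus for $h\in L^2(\Omega\times Q)$, adapted or not, we may put
\[
\NN(h)=\big(E[N(h)^2]\big)^{1/2}.
\]
Fatou's lemma, applied along almost surely convergent subsequences, gives
\begin{equation}\label{fatou}
\NN(h)\le\liminf_{n\to\infty}\NN(h_n)\qquad\text{if }h_n\to h\text{ in }L^2(\Omega\times Q).
\end{equation}

\begin{defn}
A function $p\in\sK$ is a \emph{parabolic potential}, written $p\in\cP$, if
\[
I_p(w):=\int_0^T\big(-\langle\partial_tw,p\rangle+\langle\nabla w,\nabla p\rangle\big)\,dt\ge0\qquad\text{for all }w\in\sW^+\text{ with }w(T)=0.
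\]
By the Riesz theorem, $I_p$ is represented on $C_c^\infty([0,T)\times\cO)$ by a unique Radon measure $\mu^p$ on $[0,T)\times\cO$. We extend $\mu^p$ by zero to $Q$.
\end{defn}

For $p\in\cP_c:=\cP\cap C([0,T];L^2)$ and $w\in\sW$, set
\[
|p|_T=\|p(T)\|+\|p\|_{L^2(0,T;H^1_0)},\qquad \ell_p(w)=\langle w(T),p(T)\rangle+I_p(w).
\]
Clearly $|\ell_p(w)|\le C|p|_T\|w\|_{\sW}$. If $p\in\sW$ and $\partial_tp-\Delta p=\nu\in L^2(Q)$, the same expression equals
\begin{equation}\label{smooth}
\ell_p(w)=\langle w(0),p(0)\rangle+\int_Qw\nu ,
\end{equation}
so such a $p$ belongs to $\cP_c$ when $p(0)\ge0$ and $\nu\ge0$.

\begin{lem}\label{lem-pot}
Let $p\in\cP_c$. Then $\ell_p\ge0$ on $\sW^+$, and $\ell_p(\varphi)=\int_Q\varphi\,d\mu^p$ for $\varphi\in C_c^\infty(Q)$. Moreover, $p\ge0$ and $N(p)\le C|p|_T$.
\end{lem}

\begin{proof}
Let $\theta_j(t)=\theta(j(T-t))$, where $\theta$ is smooth and nondecreasing, vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $\langle w(t),p(t)\rangle$ is continuous, $I_p(\theta_jw)\to\ell_p(w)$ for $w\in\sW$. This proves the first claim. The second follows by monotone convergence for $\varphi\ge0$, and then by linearity.

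Let $0\le h\in L^2(Q)$. If $-\partial_t\varphi-\Delta\varphi=h$ and $\varphi(T)=0$, then $\int_Qhp=I_p(\varphi)\ge0$. Hence $p\ge0$. Now let $w,\varphi\in\sW$ solve
\[
-\partial_tw-\Delta w=-2\Delta p,\quad w(T)=p(T);\qquad\partial_t\varphi-\Delta\varphi=h,\quad\varphi(0)=0.
\]
Integration by parts gives
\[
\int_Qhw=\langle\varphi(T),p(T)\rangle+2\int_0^T\langle\nabla\varphi,\nabla p\rangle\,dt=\ell_p(\varphi)+\int_Qhp\ge\int_Qhp .
\]
Thus $p\le w$, and $\|w\|_{\sW}\le C|p|_T$ by (F1).
\end{proof}

\begin{lem}\label{lem-dom}
For $\phi\in\sU$ we have $\NN(\phi)\le C\|\phi\|_{\sU}$. In particular, $N(w)\le C\|w\|_{\sW}$ for $w\in\sW$.
\end{lem}

\begin{proof}
Write $d\phi=(\Delta\phi+F)\,dt+\zeta\,dW_t$, and solve path by path
\[
\partial_tp_n-\Delta p_n=n(\phi-p_n)^+,\qquad p_n(0)=\phi(0)^+ .
\]
Then $p_n\in\cP_c$. For $y_n=\phi-p_n$, the It\^o formula gives
\[
E\|y_n(t)\|^2+2E\int_0^t\big(\|\nabla y_n\|^2+n\|y_n^+\|^2\big)\,ds
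=\|\phi(0)^-\|^2+E\int_0^t\big(2\langle F,y_n\rangle+\|\zeta\|^2\big)\,ds .
\]
Using $2\langle F,y_n\rangle\le\|F\|_{-1}^2+\|y_n\|_1^2$, Gronwall's inequality and \eqref{equiv}, we get
\[
E|p_n|_T^2+n\|y_n^+\|_{\cL^2}^2\le C\|\phi\|_{\sU}^2 .
\]
As $p_n\ge0$, it follows that $\phi^+\wedge p_n=\phi^+-y_n^+\to\phi^+$ in $L^2(\Omega\times Q)$. By \eqref{fatou} and Lemma \ref{lem-pot}, $\NN(\phi^+)\le\liminf_n\NN(p_n)\le C\|\phi\|_{\sU}$. The same applies to $-\phi$.
\end{proof}

\subsection{Parabolic capacity and quasi-continuous functions}

\begin{defn}
The \emph{capacity} of an open set $A\subset Q$ is $N(1_A)^2$. A function $h:Q\to\bR$ is \emph{quasi-continuous} if there are open sets $A$ of arbitrarily small capacity such that the restriction of $h$ to $Q\setminus A$ is continuous.
\end{defn}

In \cite{QW} the time $T$ is included by using the same capacity on a slightly longer interval. Restriction to $[0,T]$ and reflection about $t=T$ show that this gives the same quasi-continuous functions on $Q$. By the subadditivity of $N$, these functions form a vector lattice. Denote by $\cC$ the space of all $h$ with $N(h)<\infty$ that have a quasi-continuous version. We always work with such a version.

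\begin{lem}\label{lem-qc}
For $h$ with $N(h)<\infty$, the following are equivalent:

(i) $h\in\cC$;

(ii) $N(h-\varphi_j)\to0$ for some functions $\varphi_j\in C_c^\infty(Q)$;

(iii) $N(h-\varphi_j)\to0$ for some continuous functions $\varphi_j$.

\noindent Consequently, $\cC$ is closed for $N$ and contains $\sW$, and every $\phi\in\sU$ belongs to $\cC$ almost surely.
\end{lem}

\begin{proof}
Assume (i), and let $|h|\le w\in\sW$ and $\eps>0$. By (F1) and Lemma \ref{lem-dom}, there is $\psi\in C_c^\infty(Q)$ with $N(w-\psi)\le\eps$. Choose an open set $A$ off which $h$ is continuous, with $\|\psi\|_\infty N(1_A)\le\eps$. By Tietze's theorem, some $\tilde h\in C(Q)$ equals $h$ off $A$. The function $\varphi=(\tilde h\wedge|\psi|)\vee(-|\psi|)$ belongs to $C_c(Q)$, and
\[
|h-\varphi|\le(|h|-|\psi|)^++2\|\psi\|_\infty1_A\le|w-\psi|+2\|\psi\|_\infty1_A\quad\text{a.e.}
\]
Thus $N(h-\varphi)\le3\eps$. Since $\varphi$ is a uniform limit of smooth functions supported in one compact set, (ii) follows. Obviously (ii) implies (iii).

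Assume (iii), and pass to a subsequence with $N(\varphi_{j+1}-\varphi_j)\le4^{-j}$. The open sets
\[
A_k=\bigcup_{j\ge k}\{|\varphi_{j+1}-\varphi_j|>2^{-j}\}
\]
satisfy $N(1_{A_k})\le\sum_{j\ge k}2^j4^{-j}\to0$, and $\varphi_j$ converges uniformly off each $A_k$. The limit, set to zero where it does not exist, is a quasi-continuous version of $h$.

Closedness and the inclusion $\sW\subset\cC$ follow from criterion (ii), (F1) and Lemma \ref{lem-dom}. If $\phi\in\sU$, then by (F2) the field $P_s\phi$ is almost surely continuous on $Q$, and $P_s\phi\to\phi$ in $\sU$ as $s\downarrow0$. By Lemma \ref{lem-dom}, (iii) holds almost surely along a sequence $s_j\downarrow0$.
\end{proof}

\begin{lem}\label{lem-int}
Let $\ell$ be a bounded linear functional on $\sW$ that is nonnegative on $\sW^+$, and let $\pi$ be a Radon measure on $Q$ that represents $\ell$ on $C_c^\infty(Q)$. Then every quasi-continuous $h$ is $\pi$-measurable, and $\int_Q|h|\,d\pi\le\|\ell\|N(h)$. Moreover, $\int_Qw\,d\pi=\ell(w)$ for $w\in\sW$.
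\end{lem}

\begin{proof}
First let $h\ge0$ be lower semicontinuous, with $h\le w\in\sW$ a.e. Then
\[
\int_Qh\,d\pi=\sup\{\ell(\varphi):\varphi\in C_c^\infty(Q),\ 0\le\varphi\le h\}\le\ell(w),
\]
so the inequality holds for such $h$. In particular, $\pi(A)\le\|\ell\|N(1_A)$ for open $A$, which gives the measurability of quasi-continuous functions. If $h$ is continuous off an open set $A$ and $k>0$, then $(|h|\wedge k)\vee k1_A$ is lower semicontinuous on $Q$. Hence
\[
\int_Q(|h|\wedge k)\,d\pi\le\|\ell\|\big(N(h)+kN(1_A)\big).
\]
Let $N(1_A)\to0$ and then $k\to\infty$. The last claim follows from the density of $C_c^\infty(Q)$ in $\sW$ and Lemma \ref{lem-dom}.
\end{proof}

\begin{cor}\label{cor-int}
For $p\in\cP_c$, $h\in\cC$ and $w\in\sW$,
\begin{equation}\label{int}
\int_Q|h|\,d\mu^p\le C|p|_TN(h),\qquad\int_Qw\,d\mu^p=\ell_p(w),\qquad\sup_{t\le T}\|h(t)\|\le CN(h).
\end{equation}
Moreover, $\cC\subset C([0,T];L^2)$. If two quasi-continuous functions satisfy $h_1\le h_2$ a.e., then $h_1\le h_2$ holds $\mu^p$-a.e., and $h_1(t)\le h_2(t)$ holds $dx$-a.e.\ for every $t\in[0,T]$.
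\end{cor}

\begin{proof}
For \eqref{int}, apply Lemma \ref{lem-int} to $(\ell_p,\mu^p)$, and to $\ell(w)=\langle w(t),\psi\rangle$ and $\pi=\delta_t\otimes\psi\,dx$ with $0\le\psi\in L^2$. Continuity in $t$ then follows from Lemma \ref{lem-qc} (ii). For the last claim, apply \eqref{int} to $(h_1-h_2)^+$, on which $N$ vanishes.
\end{proof}

Thus the choice of a quasi-continuous version never matters below, and its time slices agree with the $L^2$-continuous version.

\subsection{Approximation by resolvents}

For $h\in\cC$, define $R_nh$ and $\hat R_nh$ in $\sW$ by
\begin{align*}
(\partial_t-M\Delta+n)R_nh&=nh,\qquad R_nh(0)=h(0);\\
(-\partial_t-M\Delta+n)\hat R_nh&=nh,\qquad\hat R_nh(T)=h(T).
\end{align*}

\begin{lem}\label{lem-res}
If $h\in\cC$ almost surely and $\NN(h)<\infty$, then $\NN(h-R_nh)+\NN(h-\hat R_nh)\to0$.
\end{lem}

\begin{proof}
By time reversal and dominated convergence, it suffices to show that $N(R_nh)\le CN(h)$ and $N(h-R_nh)\to0$ for deterministic $h\in\cC$.

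Let $w\in\sW$, $F=\partial_tw-M\Delta w$ and $y_n=w-R_nw$. Then $\partial_ty_n-M\Delta y_n=F-ny_n$ and $y_n(0)=0$, so
\[
ny_n(t)=\int_0^tne^{-ns}P_{Ms}F(t-s)\,ds .
\]
By (F2) and the continuity of translations, $ny_n$ tends to $F$ in $L^2(0,T;H^{-1})$, with norm at most that of $F$. By (F1), $R_nw\to w$ in $\sW$ and $\|R_nw\|_{\sW}\le C\|w\|_{\sW}$.

If $|h|\le w$ a.e., then $|h(0)|\le w(0)$ by Corollary \ref{cor-int}, and so $|R_nh|\le R_nw$. Hence $N(R_nh)\le CN(h)$. The convergence for $N$ holds on $\sW$ by Lemma \ref{lem-dom}, and extends to $\cC$ by Lemma \ref{lem-qc} (ii).
\end{proof}

\section{Existence and uniqueness of the solution to RBSPDE}

\subsection{The notion of solution}

We assume the following about the obstacle. Its predictability is implicit in \cite{QW}.

\medskip\noindent
$(\cA4)$ {\it The field $\xi$ is $\sP\otimes\cB(\cO)$-measurable up to a null set and almost surely quasi-continuous on $Q$, and $\xi\le\check\xi$, $d\bP\otimes dt\otimes dx$-a.e., for some $\check\xi\in\sU$.}

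\medskip
A \emph{stochastic regular potential} is an adapted process $p$ with $E\|p\|_{\sK}^2<\infty$ which is almost surely a quasi-continuous element of $\cP$ with $p(0)=0$. Its measure $\mu^p$ is called a \emph{stochastic regular measure}. Given $\alpha\in\cL^2(H^{-1})$, we say that
\begin{equation}\label{abstract}
-du=\alpha\,dt+\mu(dt,x)-v\,dW_t
\end{equation}
holds weakly if for each $\psi\in C_c^\infty(\cO)$, almost surely and for all $t\in[0,T]$,
\begin{equation}\label{weak}
\langle u(t),\psi\rangle=\langle u(T),\psi\rangle+\int_t^T\langle\alpha,\psi\rangle\,ds+\int_{[t,T]\times\cO}\psi\,d\mu-\int_t^T\langle\psi,v\,dW_s\rangle .
\end{equation}
By the product rule, one may equivalently use test functions in $C_c^\infty(\bR)\otimes C_c^\infty(\cO)$, as is done in \cite{QW}.

\begin{defn}\label{def-sol}
A triple $(u,v,\mu)$ is a solution of RBSPDE \eqref{RBSPDE} if

(1) $(u,v)\in\cH\times\cL^2((L^2)^m)$ and $\mu$ is a stochastic regular measure;

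(2) $u(T)=G$ and the differential equation in \eqref{RBSPDE} holds weakly;

(3) almost surely, $u$ is quasi-continuous, $u\ge\xi$ a.e.\ on $Q$, and $\int_Q(u-\xi)\,d\mu=0$.
\end{defn}

Adding the potential to $u$ removes the measure from the equation.

\begin{lem}\label{lem-dec}
Let $(u,v)\in\cH\times\cL^2((L^2)^m)$, let $p$ be a stochastic regular potential, and let $\mu=\mu^p$. Then \eqref{abstract} holds weakly if and only if $u+p$ has a version $\phi\in\sU$ with
\begin{equation}\label{dec}
d\phi=(\Delta p-\alpha)\,dt+v\,dW_t,\qquad\phi(0)=u(0).
\end{equation}
In this case $p\in\cH$ and $\NN(u)<\infty$.
\end{lem}

\begin{proof}
Test the definition of $\mu^p$ with $\psi(x)\int_t^T\theta(s)\,ds$, where $\psi\in C_c^\infty(\cO)$ and $\theta\in C_c^\infty((0,T))$. By Fubini's theorem, for almost every $t$,
\begin{equation}\label{p-weak}
\langle p(t),\psi\rangle=\int_0^t\langle\Delta p,\psi\rangle\,ds+\int_{[0,t)\times\cO}\psi\,d\mu .
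\end{equation}
If \eqref{weak} holds, write it between the times $0$ and $t$ and add \eqref{p-weak}, for $\psi$ in a countable set dense in $H^1_0$. Then (F3) gives \eqref{dec}.

Conversely, if \eqref{dec} holds, then $p=\phi-u\in\cH$ and $p(0)=0$. By left continuity, \eqref{p-weak} holds for every $t\in[0,T]$. Subtracting it from \eqref{dec} gives \eqref{weak}. Finally, $\NN(u)\le\NN(\phi)+\NN(p)<\infty$ by Lemmas \ref{lem-pot} and \ref{lem-dom}.
\end{proof}

\subsection{RBSPDEs with Laplacian leading coefficients}

Fix $M\ge1$, $F\in\cL^2(H^{-1})$ and $G\in L^2(\Omega,\sF_T;L^2)$. Let $\xi$ satisfy $(\cA4)$, with $\xi(T)\le G$, $d\bP\otimes dx$-a.e. Consider the RBSPDE
\begin{equation}\label{lin}
\left\{\begin{aligned}
&-du=(M\Delta u+F)\,dt+\mu(dt,x)-v\,dW_t,\qquad u(T)=G;\\
&u\ge\xi,\qquad\int_Q(u-\xi)\,d\mu=0,
\end{aligned}\right.
\end{equation}
understood as in Definition \ref{def-sol}. Let $(\bar u,\bar v)$ solve the BSPDE of (F4) with data $(F,G)$. By Lemma \ref{lem-qc}, $\bar u$ is almost surely quasi-continuous. Subtracting $(\bar u,\bar v)$, and replacing $(\xi,\check\xi)$ by $(\xi-\bar u,\check\xi-\bar u)$, therefore reduces \eqref{lin} to the case
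\begin{equation}\label{zero}
F=0,\qquad G=0,\qquad\xi(T)\le0 .
\end{equation}

\begin{lem}\label{lem-uniq}
RBSPDE \eqref{lin} has at most one solution.
\end{lem}

\begin{proof}
Assume \eqref{zero}, and let $(u,v,\mu)$ be a solution, with $\mu=\mu^p$ and $\phi=u+p$. Let $\varphi\in\sU$ have no martingale part. By \eqref{dec}, the polarized It\^o formula and $\phi(T)=p(T)$,
\[
E\langle\varphi(T),p(T)\rangle=\langle\varphi(0),u(0)\rangle+E\int_0^T\big(\langle\partial_t\varphi,u+p\rangle+\langle\varphi,\Delta p-M\Delta u\rangle\big)\,dt .
\]
Since $\int_Q\varphi\,d\mu=\ell_p(\varphi)$, this reads
\begin{equation}\label{dual-mu}
E\int_Q\varphi\,d\mu=\langle\varphi(0),u(0)\rangle+E\int_0^T\langle\partial_t\varphi-M\Delta\varphi,u\rangle\,dt .
\end{equation}

Let $(u',v',\mu')$ be another solution, and put $y=u-u'$. By Lemma \ref{lem-dec}, $y\in\cC$ a.s.\ and $\NN(y)<\infty$. The field $\varphi_n=R_ny$ is adapted, so it may be used in \eqref{dual-mu}. Since $\partial_t\varphi_n-M\Delta\varphi_n=n(y-\varphi_n)$, we get
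\begin{align*}
E\int_Q\varphi_n\,d(\mu-\mu')&=\|y(0)\|^2+E\int_0^T\langle n(y-\varphi_n),y\rangle\,dt\\
&\ge\|y(0)\|^2+E\int_0^T\langle\partial_t\varphi_n-M\Delta\varphi_n,\varphi_n\rangle\,dt\ \ge\ M\|\nabla\varphi_n\|_{\cL^2}^2 .
\end{align*}
By Lemma \ref{lem-res} and \eqref{int}, the left side tends to $E\int_Qy\,d(\mu-\mu')$. Corollary \ref{cor-int} and the Skorohod condition give $u=\xi\le u'$, $\mu$-a.e., and $u'=\xi\le u$, $\mu'$-a.e. So this limit is nonpositive, and $\nabla\varphi_n\to0$. As $\varphi_n\to y$ in $L^2(\Omega\times Q)$, we obtain $\nabla y=0$. Since $y$ takes values in $H^1_0$, it follows that $y=0$.

By \eqref{weak}, each continuous martingale $\int_0^t\langle\psi,(v-v')\,dW_s\rangle$ now has finite variation. Hence $v=v'$, and then $\mu=\mu'$.
\end{proof}

For $h\in\cL^2(L^2)$, denote by $Sh$ the first component of the solution $(y,\zeta)$ of
\[
-dy=(M\Delta y+h)\,dt-\zeta\,dW_t,\qquad y(T)=0 .
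\]

\begin{lem}\label{lem-energy}
Let $0\le\nu\in\cL^2(L^2)$.

(i) Let $y=Sh$, let $c\ge0$ be bounded and predictable, and let $\varphi\ge0$ solve $\partial_t\varphi-M\Delta\varphi+c\varphi=\nu$ with $\varphi(0)=0$. Then
\begin{equation}\label{dual}
E\int_Qy\nu=E\int_Q\varphi\,(h+cy).
\end{equation}
In particular, $h+cy\ge0$ implies $y\ge0$.

(ii) Let $z=S\nu$, with martingale integrand $\zeta$, and put $\cE(\nu)=(E\int_Qz\nu)^{1/2}$. Then
\begin{equation}\label{energy}
\NN(z)+\|z\|_{\cH}+\|\zeta\|_{\cL^2}\le C\cE(\nu),\qquad E\int_Q|\chi|\,\nu\le C\cE(\nu)\NN(\chi),
\end{equation}
for every $\chi\in L^2(\Omega\times Q)$ with $\NN(\chi)<\infty$, adapted or not.
\end{lem}

\begin{proof}
Identity \eqref{dual} is the It\^o formula for $\langle\varphi,y\rangle$. Taking $\nu=y^-$ proves the rest of (i).

In (ii), we have $z\ge0$ by (i). Hence for each $t$,
\[
E\|z(t)\|^2+E\int_t^T\big(2M\|\nabla z\|^2+\|\zeta\|^2\big)\,ds=2E\int_t^T\langle z,\nu\rangle\,ds\le2\cE(\nu)^2 .
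\]
Let $p\in\cP_c$ solve $\partial_tp-\Delta p=\nu$ with $p(0)=0$. Then $\phi=z+p$ satisfies
\begin{equation}\label{phi}
d\phi=\big(\Delta\phi-(M+1)\Delta z\big)\,dt+\zeta\,dW_t,\qquad\phi(0)=z(0),
\end{equation}
so $\|\phi\|_{\sU}\le C\cE(\nu)$ by \eqref{equiv}. As $0\le z\le\phi$, Lemma \ref{lem-dom} gives $\NN(z)\le C\cE(\nu)$. By \eqref{int}, this also bounds $E\sup_t\|z(t)\|^2$, and the first estimate follows.

Next, $p=\phi-z$ gives $E|p|_T^2\le C\cE(\nu)^2$. For fixed $\omega$ and $|\chi|\le w\in\sW$, formula \eqref{smooth} yields
\begin{equation}\label{path}
\int_Q|\chi|\,\nu\le\ell_p(w),\qquad\text{and therefore}\qquad\int_Q|\chi|\,\nu\le C|p|_TN(\chi).
\end{equation}
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

On $\cL^2(H^1_0)\times\cL^2((L^2)^m)$ we shall use the equivalent norm
\[
\|(u,v)\|_M^2=E\int_0^Te^{2Mt}\big(M\|u\|_1^2+\|v\|^2\big)\,dt .
\]

\begin{thm}\label{thm-lin}
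RBSPDE \eqref{lin} has a unique solution $(u,v,\mu)$, and
\begin{equation}\label{est-lin}
\|u\|_{\cH}+\|v\|_{\cL^2}\le C\big(\|\check\xi\|_{\sU}+\|G\|_{L^2(\Omega;L^2)}+\|F\|_{\cL^2(H^{-1})}\big).
\end{equation}
If $(u',v',\mu')$ is the solution with $F'$ in place of $F$, then
\begin{equation}\label{stab}
\|(u-u',v-v')\|_M^2\le\frac1ME\int_0^Te^{2Mt}\|F-F'\|_{-1}^2\,dt .
\end{equation}
\end{thm}

\begin{proof}
Uniqueness is Lemma \ref{lem-uniq}. In Steps 1--3 we assume \eqref{zero} and put $\eta=\xi^+$. Since $\eta\le|\check\xi|$, we have $\NN(\eta)\le C\|\check\xi\|_{\sU}$. Also, $\eta\in\cC$ and $\eta(T)=0$ almost surely. By Lemma \ref{lem-res},
\[
\delta_n:=\NN(\eta-\hat R_n\eta)\longrightarrow0 .
\]
Let $(u_n,v_n)$ solve the penalized BSPDE
\[
-du_n=(M\Delta u_n+\nu_n)\,dt-v_n\,dW_t,\qquad u_n(T)=0,\qquad\nu_n=n(\xi-u_n)^+ .
\]
Then $u_n=S\nu_n\ge0$, so $\nu_n=n(\eta-u_n)^+$. As $u_n\le\eta$ where $\nu_n>0$, \eqref{energy} gives $\cE(\nu_n)^2\le E\int_Q\eta\nu_n\le C\cE(\nu_n)\NN(\eta)$. Thus
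\begin{equation}\label{bound}
\cE(\nu_n)\le C\NN(\eta).
\end{equation}

\textbf{Step 1.} We prove \eqref{key}. Let $0\le\nu\in\cL^2(L^2)$, and apply \eqref{dual} with $y=u_n$ and $c=n$. Since $\nu_n+nu_n\ge n\eta$,
\[
E\int_Qu_n\nu\ge E\int_Qn\eta\,\varphi=E\int_Q(\hat R_n\eta)\,\nu .
\]
The equality is a pathwise integration by parts, in which $\varphi(0)=0$ and $\hat R_n\eta(T)=0$. By \eqref{energy},
\begin{equation}\label{defect}
E\int_Q(\eta-u_n)\,\nu\le E\int_Q(\eta-\hat R_n\eta)\,\nu\le C\cE(\nu)\,\delta_n .
\end{equation}

Now fix $n$ and $k$, and solve the penalized equation with obstacle $\eta-u_n$:
\[
z=S\nu,\qquad\nu=k(\eta-u_n-z)^+ .
\]
As $z\le\eta-u_n$ where $\nu>0$, \eqref{defect} gives $\cE(\nu)^2\le C\cE(\nu)\delta_n$. Hence $\NN(z)\le C\delta_n$ by \eqref{energy}.

Put $y=u_n+z-u_k$. Then
\[
\nu_k-\nu=k(\eta-u_k)^+-k(\eta-u_k-y)^+=cy
\]
for a predictable $c$ with values in $[0,k]$. So $y=S(\nu_n-cy)$, and $y\ge0$ by Lemma \ref{lem-energy} (i). Therefore $(u_k-u_n)^+\le z$, and $\NN((u_k-u_n)^+)\le C\delta_n$. Exchanging $n$ and $k$ gives \eqref{key}.

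\medskip
\textbf{Step 2.} We pass to the limit. By the It\^o formula, \eqref{energy} and \eqref{bound},
\[
2M\|\nabla(u_n-u_k)\|_{\cL^2}^2+\|v_n-v_k\|_{\cL^2}^2\le2E\int_Q|u_n-u_k|(\nu_n+\nu_k)\le C\NN(\eta)\NN(u_n-u_k).
\]
Together with \eqref{key} and \eqref{int}, this shows that $(u_n,v_n)$ converges to some $(u,v)$ in $\cH\times\cL^2((L^2)^m)$. By \eqref{fatou},
\begin{equation}\label{rate}
\NN(u-u_n)\le C\delta_n ,
\end{equation}
so $u\in\cC$ almost surely, by Lemma \ref{lem-qc}. Letting $n\to\infty$ in \eqref{defect} with $\nu=(\eta-u)^+$ gives $u\ge\eta\ge\xi$. From \eqref{energy} and \eqref{bound},
\begin{equation}\label{est-zero}
\|u\|_{\cH}+\|v\|_{\cL^2}\le C\|\check\xi\|_{\sU}.
\end{equation}

Let $p_n$ solve $\partial_tp_n-\Delta p_n=\nu_n$ with $p_n(0)=0$. By \eqref{phi} and \eqref{equiv}, $u_n+p_n$ converges in $\sU$ to some $\phi$. Hence $p_n\to p:=\phi-u$ in $\cH$, and
\[
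d\phi=(\Delta p-M\Delta u)\,dt+v\,dW_t,\qquad\phi(0)=u(0).
\]
Almost surely, $p$ is a potential as a limit of potentials, $p(0)=0$, and $p$ is quasi-continuous because $\phi$ and $u$ are. So $\mu=\mu^p$ is a stochastic regular measure, and the equation in \eqref{lin} holds by Lemma \ref{lem-dec}.

\medskip
\textbf{Step 3.} We verify the Skorohod condition. Along a subsequence, $|p_n-p|_T+N(u-u_n)\to0$ almost surely. Fix such an $\omega$. For $h\in\sW$, we have $\ell_{p_n}(h)\to\ell_p(h)$, that is,
\[
\int_Qh\,\nu_n\longrightarrow\int_Qh\,d\mu .
\]
By \eqref{int}, \eqref{path} and Lemma \ref{lem-qc} (ii), this extends to every $h\in\cC$. Take $h=(u-\xi)^+\wedge\psi$ with $0\le\psi\in C_c(Q)$. Where $\nu_n>0$ we have $u_n<\xi$, and so $h\le|u-u_n|$. Thus
\[
\int_Qh\,d\mu=\lim_{n}\int_Qh\,\nu_n\le C\lim_n|p_n|_T\,N(u-u_n)=0 .
\]
As $\psi$ is arbitrary, $u\le\xi$ holds $\mu$-a.e. The reverse inequality holds $\mu$-a.e.\ by Corollary \ref{cor-int}. Hence $(u,v,\mu)$ is a solution.

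\medskip
\textbf{Step 4.} For general $(F,G)$, add back $(\bar u,\bar v)$. Then \eqref{est-lin} follows from \eqref{est-zero} and (F4). The solution is the limit in $\cH\times\cL^2((L^2)^m)$ of the solutions of
\[
-dU=\big(M\Delta U+F+n(\xi-U)^+\big)\,dt-V\,dW_t,\qquad U(T)=G .
\]
Let $(Y,Z)$ be the difference of these penalized solutions for $F$ and $F'$. The penalty is nonincreasing in $U$, so the It\^o formula for $e^{2Mt}\|Y\|^2$ gives
\[
E\int_0^Te^{2Mt}\big(2M\|Y\|_1^2+\|Z\|^2\big)\,dt\le E\int_0^Te^{2Mt}\,2\langle F-F',Y\rangle\,dt .
\]
Use $2\langle F-F',Y\rangle\le M\|Y\|_1^2+M^{-1}\|F-F'\|_{-1}^2$ and let $n\to\infty$ to obtain \eqref{stab}.
\end{proof}

\subsection{General case}

\begin{thm}\label{thm-main}
Assume $(\cA1)$--$(\cA4)$ and $\xi(T)\le G$, $d\bP\otimes dx$-a.e. Then RBSPDE \eqref{RBSPDE} has exactly one solution $(u,v,\mu)$, and
\begin{equation}\label{est-main}
\|u\|_{\cH}^2+\|v\|_{\cL^2}^2\le C\big(\|\check\xi\|_{\sU}^2+\|G\|_{L^2(\Omega;L^2)}^2+\|f_0\|_{\cL^2}^2+\|g_0\|_{\cL^2}^2\big),
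\end{equation}
where $C$ depends only on $\lambda,\Lambda,\varrho,\kappa,\beta,L$ and $T$.
\end{thm}

\begin{proof}
For $(u,v)\in\cL^2(H^1_0)\times\cL^2((L^2)^m)$, and $M\ge1$ to be chosen, set
\begin{align*}
b^j(u,v)&=a^{ij}\partial_{x_i}u+\sigma^{jr}v^r+g^j(u,\nabla u,v),\\
F(u,v)&=f(u,\nabla u,v)+\nabla\cdot\big(b(u,v)-M\nabla u\big)\in\cL^2(H^{-1}).
\end{align*}
Let $\Phi(u,v)$ consist of the first two components of the solution of \eqref{lin} with source $F(u,v)$. A triple $(u,v,\mu)$ solves \eqref{RBSPDE} if and only if it solves \eqref{lin} with this source. By Theorem \ref{thm-lin}, the solutions of \eqref{RBSPDE} therefore correspond bijectively to the fixed points of $\Phi$.

Let $(y,z)$ be the difference of two pairs, and let $\delta b,\delta f,\delta F$ be the corresponding differences of $b,f,F$. By $(\cA2)$, we can choose $\varrho_1>\varrho'$ and $\gamma\in(0,1)$ with
\[
2\gamma\le\lambda-\kappa-\varrho_1\beta,\qquad\gamma\le1-\frac1\varrho-\frac1{\varrho_1}.
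\]
By $(\cA1)$, $(\cA2)$ and Young's inequality, we have pointwise
\begin{align*}
-2\nabla y\cdot\delta b&\le-\lambda|\nabla y|^2+\frac1\varrho|z|^2+2|\nabla y|\Big(L|y|+\frac\kappa2|\nabla y|+\beta^{1/2}|z|\Big)\\
&\le-\gamma|\nabla y|^2+(1-\gamma)|z|^2+\frac{L^2}{\gamma}|y|^2 .
\end{align*}
There is also a constant $K\ge\max\{1,L^2/\gamma\}$, independent of $M$, such that
\[
|\delta b|^2+|\delta f|^2\le K(|y|^2+|\nabla y|^2+|z|^2).
\]
Take $M=2K/\gamma$, so that $K/M=\gamma/2$ and $K+\gamma\le M$. Since $\|\delta F\|_{-1}^2\le\|\delta f\|^2+\|\delta b-M\nabla y\|^2$, we obtain
\begin{align*}
\frac1M\|\delta F\|_{-1}^2&\le M\|\nabla y\|^2-2\langle\nabla y,\delta b\rangle+\frac1M\big(\|\delta b\|^2+\|\delta f\|^2\big)\\
&\le\Big(M-\frac\gamma2\Big)\|\nabla y\|^2+\Big(K+\frac\gamma2\Big)\|y\|^2+\Big(1-\frac\gamma2\Big)\|z\|^2\\
&\le q^2\big(M\|y\|_1^2+\|z\|^2\big),\qquad q:=\Big(1-\frac{\gamma}{2M}\Big)^{1/2}<1 .
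\end{align*}
By \eqref{stab}, $\Phi$ is a contraction with constant $q$ for $\|\cdot\|_M$. It has a unique fixed point $(u,v)$, and
\[
\|(u,v)\|_M\le(1-q)^{-1}\|\Phi(0,0)\|_M .
\]
Let $D^2$ be the sum in parentheses in \eqref{est-main}. Since $F(0,0)=f_0+\nabla\cdot g_0$, estimate \eqref{est-lin} gives $\|\Phi(0,0)\|_M\le CD$. Hence $\|F(u,v)\|_{\cL^2(H^{-1})}\le CD$, and a second application of \eqref{est-lin} gives \eqref{est-main}.
\end{proof}

\begin{rmk}
The list of parameters on which $C$ depends in \cite[Theorem 4.12]{QW} omits $\Lambda$, but this dependence cannot be removed. Take $\cO=\bR$, a constant $a\ge1$, $\sigma=f=g=G=0$, and a nonzero function $0\le\xi=\check\xi\in C_c^\infty([0,T)\times\bR)$. All the constants except $\Lambda$ may be kept fixed as $a\to\infty$. Put $U_a=E\int_0^Tu\,dt$. By \eqref{weak},
\[
a\langle U_a,\psi''\rangle\le\langle u(0),\psi\rangle,\qquad0\le\psi\in C_c^\infty(\bR).
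\]
If $\|u\|_{\cH}$ stayed bounded, a weak limit point of $U_a$ would be a concave function in $L^2(\bR)$, hence zero. This contradicts $U_a\ge\int_0^T\xi\,dt$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AP} H. Attouch and C. Picard, {\em Probl\`emes variationnels et th\'eorie du potentiel non lin\'eaire}, Ann. Fac. Sci. Toulouse Math. (5), 1 (1979), pp. 89--136.

\bibitem{B} A. Bensoussan, {\em Maximum principle and dynamic programming approaches of the optimal control of partially observed diffusions}, Stochastics, 9 (1983), pp. 169--222.

\bibitem{CPY} M.-H. Chang, T. Pang and J. Yong, {\em Optimal stopping problem for stochastic differential equations with random coefficients}, SIAM J. Control Optim., 48 (2009), pp. 941--971.

\bibitem{DMZ} L. Denis, A. Matoussi and J. Zhang, {\em The obstacle problem for quasilinear stochastic PDEs: Analytical approach}, Ann. Probab., 42 (2014), pp. 865--905.

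\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M. C. Quenez, {\em Reflected solutions of backward SDE's, and related obstacle problems for PDE's}, Ann. Probab., 25 (1997), pp. 702--737.

\bibitem{FP} D. Feyel and A. de La Pradelle, {\em Topologies fines et compactifications associ\'ees \`a certains espaces de Dirichlet}, Ann. Inst. Fourier, 27, no. 4 (1977), pp. 121--146.

\bibitem{FHQ} G. Fu, U. Horst and J. Qiu, {\em Maximum principle for quasi-linear reflected backward SPDEs}, J. Math. Anal. Appl., 456 (2017), pp. 307--336; arXiv:1604.02425.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, {\em Stochastic evolution equations}, J. Soviet Math., 16 (1981), pp. 1233--1277.

\bibitem{L} J.-L. Lions, {\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{LM} J.-L. Lions and E. Magenes, {\em Non-Homogeneous Boundary Value Problems and Applications, Vol. I}, Springer, Berlin, 1972.

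\bibitem{LS} J.-L. Lions and G. Stampacchia, {\em Variational inequalities}, Comm. Pure Appl. Math., 20 (1967), pp. 493--519.

\bibitem{MP} F. Mignot and J.-P. Puel, {\em In\'equations d'\'evolution paraboliques avec convexes d\'ependant du temps. Applications aux in\'equations quasi-variationnelles d'\'evolution}, Arch. Rational Mech. Anal., 64 (1977), pp. 59--91.

\bibitem{OSZ} B. {\O}ksendal, A. Sulem and T. Zhang, {\em Singular control and optimal stopping of SPDEs, and backward SPDEs with reflection}, Math. Oper. Res., 39 (2014), pp. 464--486.

\bibitem{Peng} S. Peng, {\em Stochastic Hamilton--Jacobi--Bellman equations}, SIAM J. Control Optim., 30 (1992), pp. 284--304.

\bibitem{P79} M. Pierre, {\em Probl\`emes d'\'evolution avec contraintes unilat\'erales et potentiels paraboliques}, Comm. Partial Differential Equations, 4 (1979), pp. 1149--1197.

\bibitem{P80} M. Pierre, {\em Repr\'esentant pr\'ecis d'un potentiel parabolique}, in S\'eminaire de Th\'eorie du Potentiel, Paris, No. 5, Lecture Notes in Math. 814, Springer, 1980, pp. 186--228.

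\bibitem{P83} M. Pierre, {\em Parabolic capacity and Sobolev spaces}, SIAM J. Math. Anal., 14 (1983), pp. 522--533.

\bibitem{QW} J. Qiu and W. Wei, {\em On the quasi-linear reflected backward stochastic partial differential equations}, J. Funct. Anal., 267 (2014), pp. 3598--3656. We refer to the version arXiv:1307.3749.

\bibitem{YT} Z. Yang and S. Tang, {\em Dynkin game of stochastic differential equations with random coefficients and associated backward stochastic partial differential variational inequality}, SIAM J. Control Optim., 51 (2013), pp. 64--95.

\bibitem{Z} E. H. Zarantonello, {\em Solving functional equations by contractive averaging}, Technical Summary Report 160, Mathematics Research Center, Madison, Wisconsin, 1960.

\end{thebibliography}

\end{document}
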